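# Optimal dividends with transaction costs for Lévy processes with two-sided jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayraktar, Kyprianou and Yamazaki proved that a two-threshold policy maximizes dividends under a fixed transaction cost when the surplus is a Lévy process without downward jumps. We prove this for every Lévy process whose downward jump measure has a log-convex tail. The drift, the Gaussian part and the upward jumps are arbitrary, provided the value is finite. The upper threshold is the unique root of a scalar equation, and we determine all optimal two-threshold policies. For zero cost, the result proves a conjecture of Yuen and Yin under a weaker hypothesis than they proposed. We also prove a converse: log-convexity of the tail is necessary if the conclusion is to hold for every deductible on the losses.

## 1. The problem and the results

### 1.1 Setting

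Let $X$ be a real Lévy process with $X_0=0$, relative to a filtration satisfying the usual conditions. Write
$$\log Ee^{i\theta X_1}=i\gamma\theta-\tfrac12\Sigma\theta^2+\int\big(e^{i\theta y}-1-i\theta y1_{\{|y|\le1\}}\big)\,\nu(dy),$$
and call $T(s)=\nu((-\infty,-s))$, $s>0$, the *downward tail*. Our hypotheses are:

* **(A1)** $\int_{(1,\infty)}y\,\nu(dy)<\infty$.
* **(A2)** Either $T\equiv0$, or $T>0$ and $\log T$ is convex on $(0,\infty)$.

Without (A1), the value defined below is infinite for every positive initial surplus.

Fix a discount rate $q>0$ and a transaction cost $\beta\ge0$. A *strategy* from $x\ge0$ is an adapted, nondecreasing, right-continuous process $L$ with $L_{0-}=0$. Its surplus is $U=x+X-L$, and its ruin time is $\sigma=\inf\{t\ge0:U_t<0\}$. Payments stop after $\sigma$, and we require $U_t\ge0$ whenever $\Delta L_t>0$. If $\beta>0$, then $L$ must also be the sum of its jumps. Put
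$$J_\beta(x,L)=E\Big[\int_{[0,\sigma]}e^{-qt}\,dL_t-\beta\sum_{t\le\sigma}e^{-qt}1_{\{\Delta L_t>0\}}\Big],\qquad V_\beta(x)=\sup_LJ_\beta(x,L).$$
A policy is *optimal* if it attains $V_\beta(x)$ for every $x\ge0$.

Let $\overline X_t=\sup_{s\le t}X_s$. We use two families of policies.

* For $0\le a<b$, the *$(a,b)$-policy* reduces the surplus to $a$ whenever it reaches or exceeds $b$. Its value at cost $\beta$ is denoted by $v^\beta_{a,b}(x)$.
* For $b\ge0$, the *barrier policy* is $L_t=(x+\overline X_t-b)^+$. Its value at zero cost is denoted by $B_b(x)$.

### 1.2 Previous results

**No downward jumps.** Bayraktar, Kyprianou and Yamazaki proved that a barrier is optimal for $\beta=0$ [2]. They also proved that an $(a,b)$-policy is optimal for $\beta>0$ [3, Theorem 5.1]. This is the theorem we extend.

**No upward jumps.** Here a barrier need not be optimal [1]. For $\beta=0$ it is optimal if the Lévy density is completely monotone (Loeffen [8]), if the density is log-convex (Kyprianou, Rivero and Song [7]), or more generally if the tail is log-convex (Loeffen and Renaud [10]). For $\beta>0$, Loeffen [9] proved optimality of an $(a,b)$-policy for log-convex densities. Renaud [13], working with Parisian ruin, needs only a log-convex tail, and notes that this also improves [9].

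**Jumps in both directions.** For $\beta>0$ I know of no general theorem of this kind. For $\beta=0$, Yuen and Yin [15] state that a barrier is optimal when both jump densities are completely monotone. They conjecture that this holds for arbitrary upward jumps and a log-convex downward density. Yin, Yuen and Shen [14] state this conclusion under the additional assumption that $\log Ee^{zX_1}=q$ has a positive root, which requires an exponential moment.

Both papers rely on a formula $B_b=h/h'(b)$ on $[0,b]$, where $h$ is $q$-harmonic on all of $(0,\infty)$. This formula fails in general. Subtracting the generator equations of the two sides would give
$$\int_{(b-x,\infty)}\big[h(x+y)-h(b)-h'(b)(x+y-b)\big]\,\nu(dy)=0,\qquad 0<x<b.$$
That is impossible if there are upward jumps and $h$ is strictly convex beyond $b$. We use nothing from [14, 15]. Noba [12] treats two-sided jumps in a different problem, where capital injections prevent ruin.

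### 1.3 New results

Define
$$\Gamma(b)=\max_{0\le a\le b}\big\{b-a-B_b(b)+B_b(a)\big\},\qquad b\ge0.\tag{1}$$
The maximum exists by Lemma 1 below.

**Theorem 1.** *Assume (A1) and (A2).*

1. *There is $b_0\in[0,\infty)$ such that $\Gamma=0$ on $[0,b_0]$ and $\Gamma$ is a continuous, strictly increasing bijection from $[b_0,\infty)$ onto $[0,\infty)$. For $\beta>0$, let $b_\beta$ be the unique solution of $\Gamma(b)=\beta$.*
2. *For every $\beta>0$ we have $V_\beta=B_{b_\beta}$. The $(a,b)$-policy is optimal if and only if $b=b_\beta$ and $a$ attains the maximum in (1). In particular, an optimal $(a,b)$-policy exists.*
3. *For $\beta=0$, the barrier at $b_0$ is optimal.*

The case $T\equiv0$ gives the optimality theorems of [2, 3]. The case $\nu(0,\infty)=0$ gives the spectrally negative results quoted above, for classical ruin. Part 3 proves the Yuen–Yin conjecture, with no exponential moment and with log-convexity required only of the tail.

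The theorem covers the Kou, variance gamma, CGMY and normal inverse Gaussian processes, and stable processes of index in $(1,2)$. It also covers any dual model satisfying (A1) to which independent exponential or Pareto losses are added.

In the one-sided cases, the identity $V_\beta=B_{b_\beta}$ can be read from the scale-function formulas in [3, 9]. Those papers also obtain a unique lower threshold. We do not assert that the maximizer in (1) is unique in general.

A *deductible* $s>0$ replaces each loss $y$ by $(y-s)^+$, and so replaces $T$ by $T(s+\cdot)$.

**Theorem 2.** *Let $T$ be the downward tail of any Lévy measure. The following are equivalent.*

1. *$T$ satisfies (A2).*
2. *For all $s,q,\beta>0$ and every Lévy process satisfying (A1) with downward tail $T(s+\cdot)$, some $(a,b)$-policy is optimal.*
3. *For all $s,q>0$ and every such process, some barrier is optimal at zero cost.*

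This characterizes a family of models; it does not say that (A2) is necessary for an individual process. Miao [11] gives a different characterization, for renewal models without transaction costs and within the class of claim laws with nondecreasing hazard rate.

### 1.4 Method

The scale-function formulas of [3, 9] do not apply to general two-sided processes. We instead study the largest decrease of $B_b(x)-x$ and compare the generator at the two endpoints of that decrease. The upward jumps enter this comparison with a favourable sign, whatever their law. Log-convexity then controls the generator to the right of the second endpoint.

Comparing an equation at an extremal pair of points is a familiar device from viscosity theory [5]. The final verification step is the standard one, as in [3, 9].

We use the strong Markov property, Blumenthal's zero–one law, quasi-left-continuity and the compensation formula for Lévy processes [4]. We also use the following result.

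**Skorokhod's coupling theorem** [6, Theorem 15.17]. *If $X^n,X$ are Lévy processes and $X^n_1\to X_1$ in law, they have versions on one probability space such that $\sup_{s\le t}|X^n_s-X_s|\to0$ in probability for every $t$.*

## 2. Preliminaries

Assume (A1) throughout. Let $\mathbf e$ be an independent exponential time of rate $q$.

The Lévy–Itô decomposition gives $X_t\le\gamma t+W_t+S_t$. Here $W$ is a centred square-integrable Lévy process, and $S$ is the sum of the jumps larger than $1$. With Doob's inequality,
$$\overline X_{\mathbf e}\le|\gamma|\mathbf e+\overline W_{\mathbf e}+S_{\mathbf e},\qquad E\big[\overline W_{\mathbf e}^{\,2}\big]\le 4E[W_1^2]/q,\qquad ES_{\mathbf e}<\infty.\tag{2}$$
Every strategy satisfies $L_{t\wedge\sigma}\le x+\overline X_t$. Hence
$$J_0(x,L)=EL_{\mathbf e\wedge\sigma}\le x+E\overline X_{\mathbf e}<\infty.\tag{3}$$

Put $Y=\overline X-X$ and
$$\zeta_x=\inf\{t\ge0:-X_t>x\},\qquad \rho_b=\inf\{t\ge0:Y_t>b\}.$$
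Under the barrier policy, $U_t=\min(x+X_t,\,b-Y_t)$. Therefore
$$B_b(x)=E\big(x-b+\overline X_{\mathbf e\wedge\zeta_x\wedge\rho_b}\big)^+.\tag{4}$$
In particular, $B_b$ is nonnegative and nondecreasing, and $B_b(x)=B_b(b)+x-b$ for $x\ge b$.

**Lemma 1.** *If $\nu$ has no atoms in $(-\infty,0)$, then $(x,b)\mapsto B_b(x)$ is continuous on $[0,\infty)^2$. This applies under (A2).*

*Proof.* Let $Z$ be either $-X$ or $Y$, and let $\theta_\ell=\inf\{t\ge0:Z_t>\ell\}$. The supremum in (4) is the minimum of $\overline X_{\mathbf e\wedge\zeta_x}$ and $\overline X_{\mathbf e\wedge\rho_b}$. By dominated convergence, it suffices to show that $\ell\mapsto\overline X_{\mathbf e\wedge\theta_\ell}$ is almost surely continuous at each fixed $\ell\ge0$. This map is nondecreasing and right-continuous on every path.

Fix $\ell>0$, let $\ell_n$ increase strictly to $\ell$, and put $\theta=\lim_n\theta_{\ell_n}\le\theta_\ell$. Then $Z_t<\ell$ for $t<\theta$. By quasi-left-continuity, almost surely on $\{\theta<\infty\}$, either $\theta_{\ell_n}=\theta$ eventually or $X$ is continuous at $\theta$. Consequently $\overline X_{\mathbf e\wedge\theta_{\ell_n}}\to\overline X_{\mathbf e\wedge\theta}$, and $Z_\theta\ge\ell$ on $\{\theta<\infty\}$.

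It remains to show that $\theta=\theta_\ell$ almost surely. By Blumenthal's law there are two cases.

*Case 1: $\zeta_0=0$ a.s.* We have $Z_{\theta+t}\ge Z_\theta-(X_{\theta+t}-X_\theta)$, so the strong Markov property gives $\theta_\ell=\theta$.

*Case 2: $\zeta_0>0$ a.s.* Since $Z_\theta>\ell$ implies $\theta_\ell=\theta$, it suffices to show that $\{\theta<\infty,\ Z_\theta=\ell\}$ is null.

If $X$ jumps at $\theta$ on this event, then $\Delta X_\theta=Z_{\theta-}-\ell<0$. By the compensation formula and the absence of negative atoms, almost surely no time has this property.

Suppose instead that $X$ is continuous at $\theta$. Then $Z+X$ is constant on $[r,\theta]$ for some rational $r\in[0,\theta)$. This is trivial for $Z=-X$, and follows from $Y_\theta>0$ for $Z=Y$. Thus $X_t>X_\theta=X_{\theta-}$ on $[r,\theta)$, so the infimum of $X$ over $[r,\theta)$ is not attained.

This too has probability zero. Set $R_0=r$ and $R_{j+1}=\inf\{t\ge R_j:X_t<X_{R_j}\}$. While finite, these times have independent increments distributed as $\zeta_0$, so $R_j\to\infty$. Since $X\ge X_{R_j}$ on $[R_j,R_{j+1})$, the infimum of $X$ over every bounded interval $[r,t)$ is attained. ∎

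For $b>0$ and $x\ge0$, define
$$Q_bw(x)=E\big[e^{-q\tau}w(x+X_\tau);\ \tau<\zeta_x\big],\qquad \tau=\inf\{t\ge0:x+X_t\ge b\}.$$
A barrier at $b'\ge b$ pays nothing before $\tau$. The strong Markov property therefore gives
$$B_{b'}=Q_bB_{b'},\qquad 0<b\le b'.\tag{5}$$

**Lemma 2.** *Let $0\le a<b$ and $\beta\ge0$. Then $v^\beta_{a,b}$ is the unique function $w:[0,\infty)\to\mathbb R$ such that $w(x)=w(a)+x-a-\beta$ for $x\ge b$ and $w=Q_bw$.*

*Proof.* Each payment is at least $b-a$, so $v^\beta_{a,b}$ is finite by (3). It satisfies both identities by the strong Markov property.

The difference $u$ of two solutions equals $u(a)$ on $[b,\infty)$. Hence $u=u(a)\,Q_b1$. Right-continuity of $X$ gives $Q_b1(a)<1$, so $u(a)=0$ and $u\equiv0$. ∎

**Lemma 3.** *For each $x\ge0$, $V_\beta(x)\to V_0(x)$ as $\beta\downarrow0$.*

*Proof.* Clearly $V_\beta\le V_0$. Take a zero-cost strategy $L$, stopped at its ruin time $\sigma$, and let $\varepsilon>0$. Put $L'=\varepsilon\lfloor L/\varepsilon\rfloor$, omitting any payment at $\sigma$ if $U_\sigma<0$.

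In that exceptional case $L_\sigma=L_{\sigma-}$, so we always have $L-\varepsilon\le L'\le L$. Thus $L'$ is a pure-jump strategy that is not ruined before $\sigma$, and each of its payments is at least $\varepsilon$. For $\beta<\varepsilon$,
$$V_\beta(x)\ge(1-\beta/\varepsilon)J_0(x,L')\ge(1-\beta/\varepsilon)\big(J_0(x,L)-\varepsilon\big).$$
Let $\beta\downarrow0$, then $\varepsilon\downarrow0$, and take the supremum over $L$. ∎

We need two more definitions. Let
$$f_b(x)=B_b(x)-x,\qquad \Lambda(b)=\max_{0\le y\le x}\big(f_b(y)-f_b(x)\big).$$
Under (A2), $f_b$ is continuous and is constant on $[b,\infty)$, so the maximum is attained with $x\le b$. Restricting to $x=b$ gives $\Gamma(b)$. Hence $0\le\Gamma\le\Lambda$.

For $b>0$, let
$$k_b(x)=q\int_b^{x\vee b}\Big(1-\frac{T(s)}{T(b)}\Big)ds,$$
where the ratio is read as $0$ if $T\equiv0$. A positive log-convex tail is convex and tends to zero, so it is strictly decreasing. Thus, under (A2), $k_b$ is nondecreasing and is strictly positive on $(b,\infty)$.

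## 3. The key estimate

In this section $X$ is a compound Poisson process without drift that satisfies (A1). We assume that $T$ is positive and log-convex, with bounded density $\pi=-T'_+$. Both $\pi$ and $\pi/T$ are then nonincreasing. Set $T(0)=\nu(-\infty,0)$ and
$$\mathcal Aw(x)=\int\big(w(x+y)-w(x)\big)\,\nu(dy)-qw(x).$$
Extend $B_b$ by zero to $(-\infty,0)$. Conditioning on the first jump gives
$$\mathcal AB_b=0\quad\text{on }[0,b].\tag{6}$$

**Proposition 4.** *If $\Lambda(b)>0$, then $\Lambda(b)=\Gamma(b)$ and $\mathcal AB_b\le-k_b$ on $[0,\infty)$.*

*Proof.* Write $B,f,\Lambda$ for $B_b,f_b,\Lambda(b)$. Choose $0\le a<c\le b$ with $f(a)-f(c)=\Lambda$. By maximality,
$$f(a)=\max_{[0,c]}f,\qquad f\ge f(c)\ \text{ on }[c,\infty).\tag{7}$$
Also $f(a+y)-f(c+y)\le\Lambda$ for $y>0$, which means
$$f(a+y)-f(a)\le f(c+y)-f(c),\qquad y>0.\tag{8}$$

Define
$$m(x)=\begin{cases}0,&x<0,\\ \max_{[0,\,x\wedge a]}f,&x\ge0,\end{cases}\qquad D(x)=\begin{cases}0,&x<0,\\ m(x)-f(x),&0\le x\le c,\\ \Lambda,&x>c.\end{cases}$$
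By (7), $m$ is the running maximum of $f$ on $[0,c]$. Hence $0\le D\le\Lambda$, $D(a)=0$ and $D(c)=\Lambda$. Since $f(0)\ge0$, the function $m$ is nondecreasing and right-continuous on $\mathbb R$. Its Stieltjes measure $\eta$ is finite and supported on $[0,a]$.

Put
$$M(x)=x^++m(x),\qquad \widetilde B=M-D,\qquad g=B-\widetilde B.$$
Then $g=0$ on $(-\infty,c]$, and $g=f-f(c)\ge0$ on $[c,\infty)$.

For $x\ge a$, let $\Phi(x)=\mathcal AM(x)$. Fubini's theorem gives
$$\Phi(x)=\int_{(0,\infty)}y\,\nu(dy)-\int_0^xT(s)\,ds-\int_{[0,a]}T(x-z)\,\eta(dz)-q\big(x+f(a)\big).\tag{9}$$

*Step 1: $\Phi(a)>\Phi(c)$.* The function $B-M$ equals $-D$ on $(-\infty,c]$ and equals $f-f(a)$ on $[a,\infty)$. Evaluating (6) at $a$ and at $c$ gives
$$0=\Phi(a)-\int_{y<0}D(a+y)\,\nu(dy)+\int_{y>0}\big(f(a+y)-f(a)\big)\,\nu(dy),$$
$$0=\Phi(c)+q\Lambda+\int_{y<0}\big(\Lambda-D(c+y)\big)\,\nu(dy)+\int_{y>0}\big(f(c+y)-f(c)\big)\,\nu(dy).$$
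Subtract, and use (8) and $0\le D\le\Lambda$. This yields $\Phi(a)\ge\Phi(c)+q\Lambda$.

*Step 2: $\Phi(x)\le\Phi(c)-k_c(x)$ for $x\ge c$.* By (9), $\Phi$ is Lipschitz on $[a,\infty)$, with right derivative
$$\Phi'_+(x)=T(x)r(x)-q,\qquad r(x)=\int_{[0,a]}\frac{\pi(x-z)}{T(x-z)}\cdot\frac{T(x-z)}{T(x)}\,\eta(dz)-1.$$
By log-convexity, both nonnegative factors in the integrand are nonincreasing in $x$. So $r$ is nonincreasing on $(a,\infty)$.

Step 1 provides $x_0\in(a,c)$ with $\Phi'_+(x_0)<0$. For $x\ge c$ it follows that
$$r(x)\le r(x_0)<q/T(x_0)\le q/T(c).$$
Thus $\Phi'_+(x)\le-q\big(1-T(x)/T(c)\big)$. Integrating proves the claim.

*Step 3: $\mathcal A\widetilde B\le-k_c$ on $[c,\infty)$.* For $x\ge c$,
$$\mathcal A\widetilde B(x)=\Phi(x)+q\Lambda+\int_{-\infty}^c\big(\Lambda-D(z)\big)\,\pi(x-z)\,dz.$$
The integral is nonincreasing in $x$, because $D\le\Lambda$ and $\pi$ is nonincreasing. By Step 2, $\mathcal A\widetilde B(x)\le\mathcal A\widetilde B(c)-k_c(x)$. Since $g\ge0=g(c)$, equation (6) gives $\mathcal A\widetilde B(c)=-\mathcal Ag(c)\le0$.

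*Step 4: $c=b$.* Suppose that $c<b$. The function $g$ is continuous and nonnegative, vanishes on $(-\infty,c]$, and is constant on $[b,\infty)$. It therefore attains its global maximum at some $x\in(c,b]$, and there $\mathcal Ag(x)\le0$. But (6) and Step 3 give
$$\mathcal Ag(x)=-\mathcal A\widetilde B(x)\ge k_c(x)>0,$$
a contradiction.

So $c=b$. This gives $\Lambda(b)=\Gamma(b)$ and $\widetilde B=B$. The inequality for $\mathcal AB$ follows from (6) and Step 3. ∎

## 4. Passage to general Lévy processes

Now let $X$ be any Lévy process satisfying (A1) and (A2). An index $n$ marks quantities associated with a process $X^n$.

**Lemma 5.** *There are processes $X^n$ satisfying the hypotheses of Section 3, defined together with a copy of $X$, such that $X^n\to X$ locally uniformly almost surely. Moreover, for each $b>0$:*

1. *$k^n_b\to k_b$ pointwise;*
2. *$\limsup_nB^n_b(x_n)\le B_b(x)$ whenever $x_n\to x$ in $[0,\infty)$;*
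3. *$B^n_b(x)\to B_b(x)$ for every $x>0$.*

*Proof.* **Construction.** Let $\pi=-T'_+$, which is nonincreasing and right-continuous. Let $\nu'_n$ equal $\nu$ on $(1/n,\infty)$, vanish on $[0,1/n]$, and have density $\pi(|y|+1/n)$ on $(-\infty,0)$. These finite measures increase to $\nu$. Set
$$\gamma_n=\gamma-\int_{[-1,1]}y\,\nu'_n(dy),\qquad \delta_n=\frac1{n(1+|\gamma_n|)},$$
$$\alpha_n^-=\frac{\Sigma}{3\delta_n^2}+\frac{1+|\gamma_n|}{\delta_n},\qquad \alpha_n^+=\alpha_n^-+\frac{\gamma_n}{\delta_n}.$$
Both $\alpha_n^\pm$ are positive. Let $\nu''_n$ consist of an atom of mass $\alpha_n^+$ at $\delta_n$, together with the measure on $(-\infty,0)$ whose downward tail is $\alpha_n^-e^{-s/\delta_n}$. Then
$$\int y\,d\nu''_n=\gamma_n,\qquad\int y^2\,d\nu''_n=\delta_n^2(\alpha_n^++2\alpha_n^-)=\Sigma+O(1/n),\qquad\int|y|^3\,d\nu''_n=O(\delta_n).$$

Let $X^n$ be compound Poisson with Lévy measure $\nu'_n+\nu''_n$. It satisfies (A1). Its downward tail is
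$$T_n(s)=T(s+1/n)+\alpha_n^-e^{-s/\delta_n}.$$
This is positive and has bounded density. It is log-convex, because sums of log-convex functions are log-convex.

Since $\alpha_n^-=O(\delta_n^{-2})$, we have $T_n\to T$ on $(0,\infty)$. If $T\equiv0$, then $T_n(s)/T_n(b)=e^{-(s-b)/\delta_n}\to0$ for $s>b$. In both cases of (A2), bounded convergence proves assertion 1.

By Taylor's formula,
$$\log Ee^{i\theta X^n_1}=i\gamma\theta-\tfrac12\Sigma\theta^2+\int\big(e^{i\theta y}-1-i\theta y1_{\{|y|\le1\}}\big)\,\nu'_n(dy)+o(1).$$
So $X^n_1\to X_1$ in law. Apply Skorokhod's coupling theorem and pass to a subsequence to obtain almost sure locally uniform convergence. Take $\mathbf e$ independent of all these processes.

**Uniform integrability.** The bound (2) holds for $X^n$ with the same $\gamma$. For $W^n$, take the compensated sum of all jumps from $\nu''_n$ and of the jumps from $\nu'_n$ in $[-1,1]$. For $S^n$, take the sum of the jumps from $\nu'_n$ larger than $1$. The variances of $W^n_1$ are bounded, and the law of $S^n$ does not depend on $n$. Hence the variables $\overline X^{\,n}_{\mathbf e}$ are uniformly integrable.

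**Convergence of the values.** Write $\sigma(x,b)=\zeta_x\wedge\rho_b$, and let $H(x,b)$ be the random variable whose expectation appears in (4).

Suppose $x_n\to x$. If $\min(x+X_t,b-Y_t)<0$ at some time $t$, then $\min(x_n+X^n_t,b-Y^n_t)<0$ for all large $n$. Thus $\limsup_n\sigma^n(x_n,b)\le\sigma(x,b)$. Since $\overline X$ is nondecreasing and right-continuous, $\limsup_nH^n(x_n,b)\le H(x,b)$. Uniform integrability gives assertion 2.

Now let $0<\varepsilon<x\wedge b$. Before $\sigma(x-\varepsilon,b-\varepsilon)$ we have $\min(x+X,b-Y)\ge\varepsilon$. Hence, for all large $n$,
$$\mathbf e\wedge\sigma^n(x,b)\ge\mathbf e\wedge\sigma(x-\varepsilon,b-\varepsilon).$$
Therefore $\liminf_nH^n(x,b)\ge H(x-\varepsilon,b-\varepsilon)$, and Fatou's lemma gives $\liminf_nB^n_b(x)\ge B_{b-\varepsilon}(x-\varepsilon)$. Let $\varepsilon\downarrow0$ and use Lemma 1. Together with assertion 2, this proves assertion 3. ∎

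**Proposition 6.** *Under (A1) and (A2), $\Lambda=\Gamma$. If $\Gamma(b)>0$, then for every $x\ge0$ the process*
$$N_t=e^{-qt}B_b(x+X_t)1_{\{t<\zeta_x\}}+\int_0^{t\wedge\zeta_x}e^{-qs}k_b(x+X_s)\,ds$$
*is a nonnegative right-continuous supermartingale, with $N_0\le B_b(x)$.*

*Proof.* If $\Lambda(b)=0$, then $\Gamma(b)=0$. Suppose that $\Lambda(b)>0$, which forces $b>0$.

By continuity of $f_b$, $\Lambda(b)$ is the supremum of $f_b(y)-f_b(x)$ over $0<y\le x$. Lemma 5(3) therefore gives $\liminf_n\Lambda^n(b)\ge\Lambda(b)>0$. So Proposition 4 applies to $X^n$ for all large $n$, and
$$\Lambda^n(b)=f^n_b(a_n)-f^n_b(b)\quad\text{for some }a_n\in[0,b].$$
Along a subsequence, $a_n\to a$. Lemma 5(2) and (3) give $\Lambda(b)\le f_b(a)-f_b(b)\le\Gamma(b)$. Hence $\Lambda(b)=\Gamma(b)$.

Fix $t\ge0$ and $\varepsilon>0$, and put $x'=x+\varepsilon$. At time $\zeta^n_{x'}$, the compound Poisson surplus is strictly negative, so $B^n_b$ vanishes there. Dynkin's formula and Proposition 4 give
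$$E\Big[e^{-qt}B^n_b(x'+X^n_t)1_{\{t<\zeta^n_{x'}\}}+\int_0^{t\wedge\zeta^n_{x'}}e^{-qs}k^n_b(x'+X^n_s)\,ds\Big]\le B^n_b(x').$$
If $s<\zeta_x$, then for all large $n$ we have $s<\zeta^n_{x'}$ and
$$x'+X^n_s\ge x+X_s+\varepsilon/2>0.$$
The functions $B^n_b$ and $k^n_b$ are nonnegative and nondecreasing, and they converge pointwise on $(0,\infty)$. Fatou's lemma gives $EN_t\le B_b(x+\varepsilon)$.

Letting $\varepsilon\downarrow0$, we obtain $EN_t\le B_b(x)$ for all $x,t\ge0$. This inequality depends only on the law of $X$, so it holds on the original space. The Markov property turns it into the supermartingale property. Right-continuity follows from Lemma 1. ∎

## 5. Proof of Theorem 1

**Step 1. If $\Gamma(b)=\beta>0$, then $V_\beta\le B_b$.** Since $\Lambda(b)=\beta$,
$$B_b(u+\xi)\ge B_b(u)+\xi-\beta,\qquad u,\xi\ge0.\tag{10}$$
Let $L$ be a strategy with $J_\beta(x,L)>-\infty$. Its discounted number of payments has finite expectation. Its payment times can therefore be listed in increasing order as stopping times $\theta_1,\theta_2,\dots$, with $\theta_j=\infty$ if there is no $j$th payment. Terms at infinite times are read as zero.

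Put $\theta_0=0$ and $u_0=x$. For $j\ge1$, put $u_j=U_{\theta_j}\ge0$ and $\xi_j=\Delta L_{\theta_j}>0$.

On $\{\theta_{j+1}<\infty\}$, the process $u_j+X_t-X_{\theta_j}$ is nonnegative on $[\theta_j,\theta_{j+1})$ and equals $u_{j+1}+\xi_{j+1}>0$ at $\theta_{j+1}$. Its first passage below zero therefore comes strictly after $\theta_{j+1}$. Apply Proposition 6 to the process restarted at $\theta_j$. Optional stopping and (10) give
$$E\big[e^{-q\theta_j}B_b(u_j)\big]\ge E\big[e^{-q\theta_{j+1}}B_b(u_{j+1}+\xi_{j+1})\big]\ge E\big[e^{-q\theta_{j+1}}\big(B_b(u_{j+1})+\xi_{j+1}-\beta\big)\big].$$
Summing and using $B_b\ge0$, we get
$$B_b(x)\ge E\sum_{j=1}^ne^{-q\theta_j}(\xi_j-\beta).$$
By (3) and dominated convergence, the right side tends to $J_\beta(x,L)$.

**Step 2. The bound is attained.** Still assuming $\Gamma(b)=\beta>0$, let $a$ attain the maximum in (1). Then $a<b$, and $B_b(x)=B_b(a)+x-a-\beta$ for $x\ge b$. By (5) and Lemma 2, $B_b=v^\beta_{a,b}$. Hence
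$$\Gamma(b)=\beta>0\quad\Longrightarrow\quad V_\beta=B_b=v^\beta_{a,b}.\tag{11}$$

**Step 3. The shape of $\Gamma$.** Suppose $\Gamma(b)>0$ and $b<x<b'$. Started from $x$, the uncontrolled surplus stays in $(b,b')$ for a positive time, and $k_b>0$ there. Optional stopping in Proposition 6 gives
$$Q_{b'}B_b(x)<B_b(x).\tag{12}$$
If also $\Gamma(b')=\Gamma(b)$, then (11) gives $B_b=B_{b'}$, and (12) contradicts (5). So $\Gamma$ takes each positive value at most once.

By Lemma 1, $\Gamma$ is continuous, and $\Gamma(0)=0$. For each fixed $x$,
$$\Gamma(b)=\Lambda(b)\ge f_b(0)-f_b(x)\ge x-E(x-b+\overline X_{\mathbf e})^+.$$
The right side tends to $x$ as $b\to\infty$. Since $x$ is arbitrary, $\Gamma(b)\to\infty$.

Let $b_0$ be the largest zero of $\Gamma$. If $\Gamma$ were positive somewhere in $(0,b_0)$, it would take some positive value twice. Thus $\Gamma=0$ on $[0,b_0]$. On $[b_0,\infty)$ it is continuous and injective, and so is strictly increasing onto $[0,\infty)$.

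This proves part 1. With (11), it also proves $V_\beta=B_{b_\beta}$ and the "if" assertion of part 2.

**Step 4. There are no other optimal pairs.** Let $\beta>0$ and $b=b_\beta$. Suppose the $(a',b')$-policy is optimal, so that $v^\beta_{a',b'}=B_b$. Lemma 2 gives $B_b=Q_{b'}B_b$. By (12), $b'\le b$.

Suppose $b'<b$. Then $B_b$ has slope one on $[b',\infty)$. For $b'<c\le b$, equation (5) and Lemma 2 give $B_b=v^0_{b',c}$.

The cumulative dividends of the $(b',c)$-policy, before stopping at ruin, lie between $(x+\overline X_t-c)^+$ and $(x+\overline X_t-b')^+$. Its ruin time therefore lies between those of the two barriers. By (3),
$$B_{b'}-(c-b')\le v^0_{b',c}\le B_c+(c-b').$$
Letting $c\downarrow b'$ and using Lemma 1, we get $B_b=B_{b'}$. Then $\Gamma(b')=\Lambda(b')=\Lambda(b)=\beta$, which contradicts part 1.

So $b'=b$. The identity $B_b(b)=B_b(a')+b-a'-\beta$ now shows that $a'$ attains the maximum in (1). This completes part 2.

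**Step 5. Zero cost.** By part 1, $b_\beta\downarrow b_0$ as $\beta\downarrow0$. Lemmas 3 and 1 give
$$V_0(x)=\lim_{\beta\downarrow0}V_\beta(x)=\lim_{\beta\downarrow0}B_{b_\beta}(x)=B_{b_0}(x).$$
This proves part 3. ∎

## 6. Proof of Theorem 2

Condition (A2) is preserved when $T$ is replaced by $T(s+\cdot)$. So statement 1 implies statements 2 and 3, by Theorem 1.

Now assume that (A2) fails. We construct one model in which both statements 2 and 3 fail. The tail $T$ is nonincreasing, right-continuous and not identically zero. Write $h=-T'/T$ wherever $T$ is positive and differentiable.

**Lemma 7.** *There are $0<s<t$ such that $h(s)$ is defined and*
$$T(s)-T(t)>h(s)\int_s^tT(u)\,du.\tag{13}$$

*Proof.* Suppose not. Let $s_*=\sup\{s:T(s)>0\}$, and let $I$ be a primitive of $T$. For finite $t\le s_*$, put
$$P_t(s)=\frac{T(s)-T(t)}{I(t)-I(s)},\qquad0<s<t.$$
This function is right-continuous and locally of bounded variation. By assumption, $P_t\le h$ almost everywhere. The singular part of $dT$ is nonpositive, so $dT\le-hT\,ds$ as measures. Hence
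$$\big(I(t)-I(s)\big)\,dP_t(s)=dT(s)+P_t(s)T(s)\,ds\le0,$$
and $P_t$ is nonincreasing.

If $s_*<\infty$, then $T(s_*)=0$ and $P_{s_*}(s)\ge1/(s_*-s)\to\infty$ as $s\uparrow s_*$. This contradicts monotonicity. So $T>0$ everywhere.

Let $G=T\circ I^{-1}$. The slope of its chord between $I(s)$ and $I(t)$ is $-P_t(s)$, which is nondecreasing in $s$. Thus $G$ is convex. It follows that $T=G\circ I$ is locally Lipschitz and that $(\log T)'_+=G'_+\circ I$ is nondecreasing. So (A2) holds, a contradiction. ∎

**The model.** Fix $s,t$ as in Lemma 7. Put $\widetilde T=T(s+\cdot)$ and $\lambda=T(s)$, and define
$$F(x)=qx+\int_0^x\widetilde T(u)\,du,\qquad R(x)=\frac{\lambda-\widetilde T(x)}{F(x)}\quad(x>0).$$
We have $R(0+)=\lambda h(s)/(\lambda+q)\le h(s)$. By (13), we can fix $q>0$ so small that $R(t-s)>h(s)$. Since also $R(x)\le\lambda/(qx)$, the supremum $R^*=\sup R$ is finite and exceeds $R(0+)$. Choose $\vartheta\in(0,1)$ and $\delta>0$ such that $R\le\vartheta R^*$ on $(0,\delta]$.

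Take $\varepsilon>0$ with $(1+\varepsilon)\vartheta\le(1+\vartheta)/2$, and set
$$K=(1+\varepsilon)/R^*,\qquad p=K(\lambda+q).$$
Let $X_u$ be $pu$ minus a compound Poisson process whose Lévy measure has tail $\widetilde T$.

Apply the generator of $X$, minus $q$, to $w(x)=(x+K)1_{\{x\ge0\}}$. For $x\ge0$ the result is
$$\varphi(x)=p-\int_0^x\widetilde T(u)\,du-K\widetilde T(x)-q(x+K)=K\big(\lambda-\widetilde T(x)\big)-F(x).$$
Thus $\varphi(0)=0$, and $\varphi=(KR-1)F$ on $(0,\infty)$. Since $KR^*>1$, there is $x_1>0$ with $\varphi(x_1)>0$. Our choices also give
$$\varphi\le\varepsilon\lambda/R^*\ \text{ on }[0,\infty),\qquad\varphi(x)\le-\tfrac12(1-\vartheta)qx\ \text{ on }[0,\delta].\tag{14}$$

Consider any strategy under which ruin can occur only by a jump to a strictly negative value. Barrier policies and $(a,b)$-policies have this property in the present model. The change-of-variables and compensation formulas, applied to $e^{-qu}w(U_u)$, give
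$$J_0(x,L)=x+K+E\int_0^\sigma e^{-qu}\varphi(U_u)\,du.\tag{15}$$
The term at infinity vanishes because $U_u\le x+pu$.

**Lower bounds for $V_0$.** From $0$, use the barrier at $0$. From $x_1$, hold the surplus at $x_1$ until the first loss, and then use the barrier at $0$. By (15),
$$V_0(0)\ge K,\qquad V_0(x_1)\ge x_1+K+\frac{\varphi(x_1)}{\lambda+q}.\tag{16}$$

**Upper bounds for threshold policies.** Let $L$ be a barrier policy or an $(a,b)$-policy, with upper level $b$.

If $b\le\delta$, then $U\le\delta$ at all times. By (14) and (15),
$$J_0(x_1,L)\le x_1+K.\tag{17}$$

If $b>\delta$ and the initial surplus is $0$, then $U_u=pu$ until the first loss or time $\delta/p$, whichever comes first. Hence
$$J_0(0,L)\le K-\frac{(1-\vartheta)q}{2}\int_0^{\delta/p}e^{-(q+\lambda)u}\,pu\,du+\frac{\varepsilon\lambda}{qR^*}.\tag{18}$$
As $\varepsilon\downarrow0$, $p$ tends to $(\lambda+q)/R^*$, so the integral has a positive limit. Fix $\varepsilon$ so small that the right side of (18) is less than $K$.

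By (16)–(18), there is $\kappa>0$, independent of the policy, such that $J_0(x,L)\le V_0(x)-\kappa$ at $x=0$ or at $x=x_1$. So no barrier is optimal at zero cost, and statement 3 fails.

Finally, Lemma 3 does not use (A2). It gives $V_\beta>V_0-\kappa$ at both points for all small $\beta>0$. Since $J_\beta\le J_0$, no $(a,b)$-policy is optimal for such $\beta$. So statement 2 fails as well. ∎
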